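# Concentration inequalities for quantized log-concave vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a log-concave random vector, and let $f$ be a function with bounded differences of the signs of its coordinates, or of any other quantization. We prove that, up to an absolute constant, $f$ fluctuates no more than the worst linear function of the standardized coordinates with the same weights. We assume no smoothness, no strict convexity and no lower bound on the covariance matrix. The tails are exponential, which is optimal, and they are sub-Gaussian when $X$ is Gaussian. In particular, the sign pattern of a uniform point in an isotropic convex body in $\mathbb R^n$ is concentrated at Hamming scale $\sqrt n$. The excursion set of a stationary Gaussian lattice field satisfies the Gaussian concentration bound if and only if the field has a bounded spectral density.

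## 1 Introduction

A function of independent variables that changes by at most $b_i$ with its $i$-th argument has fluctuations of order at most $(\sum_i b_i^2)^{1/2}$ [13]. This inequality has been extended to weakly dependent variables by coupling [5, 11], and to negatively dependent ones [15]. These extensions require control of the conditional laws of the variables. Such control is rarely available when the variables come from thresholding the coordinates of a continuous random vector. One-bit measurements, hyperplane rounding and excursion sets are all of this kind.

For a Gaussian vector with covariance $\Sigma$, Zou and Vershynin [19] extended an argument of Barber and Kolar [1] to a bounded differences inequality whose constant is the condition number of $\Sigma$. Roth [16] independently obtained an inequality that also covers strongly log-concave, log-smooth measures. For additive functions of a Gaussian vector, the Hölder inequality of [7] shows that the largest eigenvalue of $\Sigma$ suffices. None of these results covers nonlinear functions when $\Sigma$ is singular, or the uniform measure on a general convex body.

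For general log-concave vectors, the Kannan–Lovász–Simonovits (KLS) conjecture was recently proved [2]. It says that linear functions are essentially the worst among *Euclidean* Lipschitz functions. Thresholds are discontinuous, however, and smoothing them costs a power of the dimension. Even for the number of coordinates below a level, the bounds that Bobkov and Götze [3] derive from Poincaré and logarithmic Sobolev inequalities are of order $n^{2/3}$, up to logarithms, rather than $n^{1/2}$.

This leaves open the Hamming counterpart of the KLS problem: are linear functions also the worst among bounded-difference functions of a quantized log-concave vector? We show that they are. If $X$ is log-concave, $f$ is a function of its signs with differences $b_i$, and

$$\mathcal V=\max_{\varepsilon\in\{\pm1\}^n}\operatorname{Var}\Big(\sum_i \varepsilon_i b_i\,\frac{X_i}{\sqrt{\operatorname{Var}X_i}}\Big),$$

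then

$$\mathbb P\{|f-\mathbb Ef|\ge t\}\le 2e^{-ct/\sqrt{\mathcal V}}$$

for an absolute constant $c>0$. For Gaussian $X$ the exponent improves to $ct^2/\mathcal V$. To our knowledge, even the resulting variance bound $O(n)$ for isotropic convex bodies is new.

As in [5, 11], we compare values of $f$ through a coupling, weighting each $b_i$ by the probability of a disagreement at $i$. Our coupling is an optimal transport with a truncated cost. The main step shows that it crosses every hyperplane with a probability comparable to a Sobolev-type norm of its displacement in the normal direction. In the Gaussian case we use the device of [5] of bounding martingale increments by configuration-dependent quantities.

Section 2 contains the inequalities, their proofs and their optimality. Section 3 treats convex bodies, one-bit measurements and Gaussian fields.

## 2 Main results

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line.

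Fix $b_1,\dots,b_n>0$. We write $f\in\mathcal L(b)$ if $f:\mathbb R^n\to\mathbb R$ and there are nondecreasing functions $h_i:\mathbb R\to[0,b_i]$ such that

$$|f(x)-f(y)|\le\sum_{i=1}^n|h_i(x_i)-h_i(y_i)|\qquad\text{for all }x,y. \tag{1}$$

The basic example is $f(x)=g(\mathbf 1_{x_1>s_1},\dots,\mathbf 1_{x_n>s_n})$, where the levels $s_i$ are arbitrary and $g$ changes by at most $b_i$ with its $i$-th bit. Several levels per coordinate are allowed, in which case $b_i$ is the total of the corresponding differences.

Let $X$ be a log-concave vector in $\mathbb R^n$ with no constant coordinate. It may be supported on a proper affine subspace. The class $\mathcal L(b)$ is invariant under increasing affine changes of the individual coordinates, so we assume $\mathbb EX_i=0$ and $\operatorname{Var}X_i=1$. Let $\Sigma$ be the covariance matrix. Then

$$\mathcal V=\max_{\varepsilon\in\{\pm1\}^n}\sum_{i,j}\varepsilon_i\varepsilon_jb_ib_j\Sigma_{ij}\le\|\Sigma\|\sum_ib_i^2 .$$

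We can write $X_i=\langle a_i,Z\rangle$, where the $a_i$ are unit vectors and $Z$ is an isotropic log-concave vector in $\mathbb R^d$. Isotropic means centered with identity covariance. After appending an independent Gaussian coordinate to $Z$ if necessary, $d\ge2$.

**Lemma 1.** *There are $\kappa_i>0$ with $\Sigma\preceq\operatorname{diag}(\kappa_i)$ and $\sum_i\kappa_ib_i^2\le\frac\pi2\mathcal V$. Moreover, for every positive semidefinite $d\times d$ matrix $S$,*

$$\sum_ib_i\langle a_i,Sa_i\rangle^{1/2}\le\Big(\frac\pi2\,\mathcal V\operatorname{tr}S\Big)^{1/2}. \tag{2}$$

*Proof.* Put $Q=(b_ib_j\Sigma_{ij})$. By semidefinite duality, the least trace of a diagonal matrix $D\succeq Q$ equals the maximum of $\operatorname{tr}(QP)$ over $P\succeq0$ with unit diagonal. Grothendieck's inequality for positive semidefinite matrices [14] bounds this maximum by $\frac\pi2\max_\varepsilon\langle\varepsilon,Q\varepsilon\rangle$. Take $\kappa_i=D_{ii}/b_i^2$.

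The matrices $\sum_i\kappa_i^{-1}a_ia_i^{T}$ and $(\Sigma_{ij}/\sqrt{\kappa_i\kappa_j})$ have the same nonzero eigenvalues, and these are at most $1$. Hence $\sum_i\kappa_i^{-1}\langle a_i,Sa_i\rangle\le\operatorname{tr}S$, and (2) follows by Cauchy–Schwarz. ∎

**Remark 1.** Condition (1) cannot be replaced by bounded differences on $\mathbb R^n$ alone. For even $n$, let $X$ be a standard Gaussian vector on a subspace $E$ of dimension $n/2$. Choose $E$ in general position and close to $\{x_{2k-1}=x_{2k}\text{ for all }k\}$. After normalization, $\|\Sigma\|\le3$.

Distinct points of $E$ differ in more than $n/2$ coordinates. Let $\Delta(x)$ be the Hamming distance from $x$ to $E\cap\{x_1>0\}$. Then $(n/2-\Delta)_+$ has differences at most $1$, but its variance is $n^2/16$.

### 2.1 Gaussian vectors: sub-Gaussian concentration inequality

**Theorem 1.** *Let $X$ be Gaussian, let $f\in\mathcal L(b)$, and suppose $\Sigma\preceq\operatorname{diag}(\kappa_i)$. Then, for all $\lambda\in\mathbb R$,*

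$$\log\mathbb Ee^{\lambda(f-\mathbb Ef)}\le8\lambda^2\sum_i\kappa_ib_i^2 . \tag{3}$$

*In particular, for all $t>0$,*

$$\mathbb P\{|f-\mathbb Ef|\ge t\}\le2\exp\Big(-\frac{t^2}{16\pi\mathcal V}\Big).$$

*Proof.* Convolve $f$ and the $h_i$ with narrow Gaussian kernels. This preserves (1), because the $h_i$ are monotone. The convolved functions converge to $f$ at $X$ almost surely, because no $X_i$ has an atom. We may therefore assume that all these functions are smooth with bounded derivatives. Then $|\partial_if(x)|\le h_i'(x_i)$.

Let $W$ be a Brownian motion with covariance $\Sigma$, so that $W_1$ has the law of $X$. Let $G$ be a standard normal variable, and define

$$F(t,x)=\mathbb Ef(x+W_1-W_t),$$

$$u_i(t,s)=\mathbb E\,h_i'(s+\sqrt{1-t}\,G),\qquad q_i(t,s)=\operatorname{Var}h_i(s+\sqrt{1-t}\,G).$$

The process $F(t,W_t)$ is the Doob martingale of $f(W_1)$. Its increments are controlled by

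$$|\partial_iF(t,x)|\le u_i(t,x_i).$$

This bound is not uniform: for a threshold, $u_i$ blows up near the level as $t\to1$. We compensate with the conditional variance $q_i$. Differentiating under the expectation gives $|\partial_sq_i|\le2b_iu_i$, and Itô's formula gives

$$dq_i(t,W_t^i)=\partial_sq_i\,dW_t^i-u_i^2\,dt .$$

Suppose first that $4|\lambda|\kappa_ib_i\le1$ for every $i$, and put

$$N_t=\lambda F(t,W_t)+2\lambda^2\sum_i\kappa_iq_i(t,W_t^i).$$

Then $dN_t=\langle\beta,dW_t\rangle-2\lambda^2\sum_i\kappa_iu_i^2\,dt$, where

$$|\beta_i|\le(|\lambda|+4\lambda^2\kappa_ib_i)u_i\le2|\lambda|u_i .$$

It follows that $\frac12\langle\beta,\Sigma\beta\rangle\le2\lambda^2\sum_i\kappa_iu_i^2$. So the bounded process $e^{N_t}$ is a supermartingale. Since $q_i(1,\cdot)=0$,

$$\log\mathbb Ee^{\lambda(f-\mathbb Ef)}\le2\lambda^2\sum_i\kappa_i\operatorname{Var}h_i(X_i)\le\frac{\lambda^2}2\sum_i\kappa_ib_i^2 . \tag{4}$$

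For general $\lambda$, let $I=\{i:4|\lambda|\kappa_ib_i>1\}$. Obtain $\tilde f$ from $f$ by setting the coordinates in $I$ to zero. The preceding argument applies to $\tilde f$, with $h_i=0$ and $b_i=0$ for $i\in I$. Also $|f-\tilde f|\le\sum_{i\in I}b_i$, so returning from $\tilde f$ to $f$ adds at most

$$2|\lambda|\sum_{i\in I}b_i\le8\lambda^2\sum_{i\in I}\kappa_ib_i^2$$

to the left side of (4). This proves (3). The tail bound follows from Lemma 1 and Markov's inequality. ∎

### 2.2 Segments issued from a hyperplane

In this subsection and the next, $\mu=e^{-V}dx$ is an isotropic log-concave probability measure on $\mathbb R^d$. We assume that it is *regular*, meaning that $V$ is smooth and globally Lipschitz. No constant will depend on the Lipschitz norm of $V$.

The KLS theorem [2, Theorem 1.1] states that every isotropic log-concave measure satisfies

$$\operatorname{Var}_\mu u\le C\int|\nabla u|^2d\mu . \tag{5}$$

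By [9], this implies that $\int\exp(|u-\int u\,d\mu|/C_0)\,d\mu\le2$ for every $1$-Lipschitz $u$, with $C_0$ absolute. We need two consequences.

First, if $\nu\le e^L\mu$ is a probability measure and $u$ is $1$-Lipschitz, Jensen's inequality gives

$$\int u\,d\nu-\int u\,d\mu\le C_0(1+L). \tag{6}$$

Second, taking $u$ to be the distance to a set $E$ gives

$$\mu(E)\mu(E')\le4e^{-\operatorname{dist}(E,E')/C_0}. \tag{7}$$

We write $\mathcal W_2$ for the quadratic Wasserstein distance.

**Lemma 2.** *If $\nu\le e^L\mu$ is a probability measure, then $\mathcal W_2(\nu,\mu)\le C(1+L)$.*

*Proof.* Let $\alpha\le\nu$ and $\beta\le\mu$ have equal mass. By Strassen's theorem [17, Theorem 1.27], they have a coupling that gives $\{|x-y|>r\}$ the mass $\sup_E[\alpha(E)-\beta(E^r)]$. Here $E$ ranges over closed sets, and $E^r$ is the closed $r$-neighborhood of $E$.

If $\alpha(E)-\beta(E^r)=q>0$, then both $\alpha(E)$ and $\beta(\mathbb R^d\setminus E^r)$ are at least $q$. By (7), $q^2\le4e^{L-r/C_0}$. For $r_j=C_0(L+2j+2)$ this gives $q\le e^{-j}$.

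Apply this to $\nu$ and $\mu$ with $r_1$. Then apply it with $r_2$ to the marginals of the part moved farther than $r_1$, and continue. The resulting coupling has quadratic cost at most $\sum_{j\ge1}r_j^2e^{-(j-1)}\le C(1+L)^2$. ∎

Fix a unit vector $a$. Let $\rho$ be the density of $\langle a,x\rangle$ under $\mu$, and let $\mu_s$ be the conditional law on the hyperplane $\{\langle a,x\rangle=s\}$. The density $\rho$ is log-concave with variance $1$, so $\rho\le1$ [10, Lemma 5.5].

**Lemma 3.** *For every $s\in\mathbb R$ there is a random segment $Y_t=Y_0+t\xi$, $0\le t\le1$, such that $Y_0$ has law $\mu_s$ and*

$$\rho(s)\int_0^1\mathbb P\{Y_t\in\cdot\,\}\,dt\le200\,\mu , \tag{8}$$

$$\rho(s)\,\mathbb P\{|\xi|>r\}\le Ce^{-r/C}\qquad(r>0). \tag{9}$$

*Proof.* We first choose the hyperplane on which the segment ends. The interquartile interval $J$ of $\rho$ has length at least $1/2$.

Let $z\in J$. On one of the two half-lines ending at $z$, the density $\rho$ is at most $\rho(z)$. That half-line has mass at least $1/4$, of which at most $1/9$ lies outside $[-3,3]$. Thus $6\rho(z)\ge\frac14-\frac19$, and so $\rho\ge1/50$ on $J$.

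Some endpoint of $J$ is at distance at least $1/4$ from $s$. Let $s_1$ be the point at distance $1/4$ from $s$ in that direction. By log-concavity,

$$\rho(s_1)\ge\min(\rho(s),1/50)\ge\rho(s)/50 .$$

Write points of $\mathbb R^d$ as $(z,y)\in\mathbb R\times a^\perp$. Let $p_0$ and $p_1$ be the densities of $\mu_s$ and $\mu_{s_1}$ in the variable $y$. Let $\tau$ be the optimal quadratic transport map from $p_0$ to $p_1$. For $y$ with density $p_0$, set

$$s_t=(1-t)s+ts_1,\qquad y_t=(1-t)y+t\tau(y),\qquad Y_t=(s_t,y_t).$$

We use the inequality behind McCann's proof of the Prékopa–Leindler theorem [12]. The variable $y_t$ has a density $p_t$, and almost surely

$$p_t(y_t)\le p_0(y)^{1-t}p_1(\tau(y))^t .$$

Since $V$ is convex, the right side is at most $e^{-V(s_t,y_t)}\rho(s)^{t-1}\rho(s_1)^{-t}$. Therefore

$$\rho(s)\,p_t\le50\,e^{-V(s_t,\cdot)}\qquad\text{almost everywhere}.$$

Integrating in $t$, with $|ds_t|=dt/4$, gives (8).

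For (9), let $H=\{|\tau(y)-y|>r\}$ and suppose $q=\mathbb P(H)>0$. Conditionally on $H$, the pair $(y,\tau(y))$ is still an optimal coupling of its marginals. Their Wasserstein distance $D$ therefore satisfies

$$r^2\le D^2=\mathbb E\big[|\tau(y)-y|^2\mid H\big]<\infty .$$

Let $\nu_0$ and $\nu_1$ be the conditional laws of $Y_t$ given $H$, with $t$ uniform on $[0,\frac14]$ and on $[\frac34,1]$ respectively. Their projections on $a^\perp$ are within distance $D/4$ of the two marginals. By (8), both $\nu_0$ and $\nu_1$ are at most $800\mu/(\rho(s)q)$. The triangle inequality and Lemma 2 give

$$D\le\frac D2+\mathcal W_2(\nu_0,\nu_1)\le\frac D2+C\Big(1+\log\frac{800}{\rho(s)q}\Big).$$

Hence $\rho(s)q\le Ce^{-r/C}$. Since $|\xi|\le|\tau(y)-y|+\frac14$, this proves (9). ∎

### 2.3 The coupling and its disagreement probabilities

We now bound the probability that a displacement $x\mapsto x+v(x)$ crosses a given hyperplane. The derivative of $v$ is allowed a positive part $B$ that is controlled only in $L^1$. This is needed because transport maps can jump.

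**Proposition 1.** *Let $v:\mathbb R^d\to\mathbb R^d$ be smooth, with $|v|\le R$ for some $R\ge1$. Suppose $Dv=A+B$, where $A$ and $B$ are continuous fields of symmetric matrices with $\|A\|\le1$ and $B\succeq0$. Suppose that*

$$S=\int(vv^{T}+A^2+RB)\,d\mu$$

*is finite. Then, for every unit vector $a$ and every $s_0\in\mathbb R$,*

$$\mu\big\{x:|\langle a,x\rangle-s_0|<2|\langle a,v(x)\rangle|\big\}\le C\langle a,Sa\rangle^{1/2}. \tag{10}$$

*Proof.* Put

$$w=\langle a,v\rangle,\qquad\Gamma=w^2+|Aa|^2+R\langle a,Ba\rangle,\qquad\delta^2=\langle a,Sa\rangle=\int\Gamma\,d\mu .$$

Fix $s$ and take the segment of Lemma 3. Below, all integrands are evaluated at $Y_t$. We have

$$|w(Y_0)|\le\int_0^1|w|\,dt+|\xi|\int_0^1|Aa|\,dt+\int_0^1|\langle a,B\xi\rangle|\,dt .$$

Since $B\succeq0$, the last term is at most

$$\Big(\int_0^1\langle a,Ba\rangle\,dt\Big)^{1/2}\Big(\int_0^1\langle\xi,B\xi\rangle\,dt\Big)^{1/2}.$$

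The segment is straight, so the second integral is controlled by the endpoints:

$$\int_0^1\langle\xi,B\xi\rangle\,dt=\langle v(Y_1)-v(Y_0),\xi\rangle-\int_0^1\langle\xi,A\xi\rangle\,dt\le2R|\xi|+|\xi|^2\le R(1+|\xi|)^2 .$$

Altogether,

$$|w(Y_0)|\le3(1+|\xi|)\Big(\int_0^1\Gamma(Y_t)\,dt\Big)^{1/2}.$$

Hölder's inequality, (8) and (9) now give, for every $s$,

$$\rho(s)\int|w|^{4/3}d\mu_s\le C\Big(\rho(s)\,\mathbb E(1+|\xi|)^4\Big)^{1/3}\Big(\rho(s)\,\mathbb E\int_0^1\Gamma(Y_t)\,dt\Big)^{2/3}\le C\delta^{4/3}.$$

By Markov's inequality and $\rho\le1$, the left side of (10) equals

$$\int\rho(s)\,\mu_s\{2|w|>|s-s_0|\}\,ds\le\int\min\Big(1,\Big(\frac{C\delta}{|s-s_0|}\Big)^{4/3}\Big)ds\le C\delta .\qquad∎$$

Next we construct a displacement of this type that moves most of $\mu$ into a prescribed set. Truncating the cost is a form of the partial transport of [4]. The estimate on the Hessian is the transport deficit computation of Cordero-Erausquin [8], with the singular part retained.

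**Proposition 2.** *Let $E$ be a Borel set with $\mu(E)=e^{-L}>0$. There are a number $1\le R\le C(1+L)$ and an $R$-Lipschitz function $\theta$ with the following properties.*

1. *The map $T(x)=x+\nabla\theta(x)$ satisfies $\mu\{T\in E\}\ge3/4$.*
2. *The distributional Hessian of $\theta$ is $A\,dx+B$. Here $A$ is a measurable field of symmetric matrices with $\|A\|\le1$, the measure $B$ takes positive semidefinite values, and*

$$\int\operatorname{tr}A^2\,d\mu+\int e^{-V}\,d(\operatorname{tr}B)\le4(1+L). \tag{11}$$

*Proof.* Take $C_0\ge1$ and $R=8C_0(1+L)$. Let $\nu=\mu(\,\cdot\mid E)$, and consider the bounded continuous cost

$$k(x,y)=\tfrac12\min(|x-y|,R)^2 .$$

Kantorovich duality [18, Theorem 5.10] provides a coupling $\pi$ of $\mu$ and $\nu$ and bounded functions $\theta,\psi$ such that

$$\theta(x)=\sup_y\,[\psi(y)-k(x,y)],\qquad\psi(y)-\theta(x)=k(x,y)\quad\pi\text{-almost surely}.$$

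For each $y$, the function $-k(\cdot,y)$ is $R$-Lipschitz and becomes convex after adding $|x|^2/2$. The same therefore holds for $\theta$. Taking $x=y$ shows that $\psi\le\theta$. By (6),

$$\int k\,d\pi\le\int\theta\,d\nu-\int\theta\,d\mu\le C_0R(1+L)=R^2/8 .$$

Hence $\pi\{|x-y|\ge R\}\le1/4$.

For $\pi$-almost every $(x,y)$, the function $\theta$ is differentiable at $x$, and $x$ minimizes $\theta+k(\cdot,y)$. If $|x-y|<R$, this gives $T(x)=y$. If $|x-y|\ge R$, then $x$ minimizes $\theta$ itself, so $T(x)=x$. This proves the first assertion. It also shows that

$$T_\#\mu\le\mu+\nu\le2e^L\mu .$$

Write $D^2\theta=M\,dx+B_{\rm s}$, where $M\succeq-I$ and the singular part $B_{\rm s}$ is positive semidefinite. Let $g\le2e^L$ be the density of $T_\#\mu$ with respect to $\mu$. Since $T$ is the gradient of a convex function, McCann's Jacobian equation [17, Theorem 4.8] holds almost everywhere:

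$$e^{-V}=g(T)\,e^{-V(T)}\det(I+M).$$

By convexity of $V$,

$$-\log\det(I+M)\le L+\log2-\langle\nabla V,\nabla\theta\rangle . \tag{12}$$

The fields $\nabla V$ and $\nabla\theta$ are bounded, and $\Delta\theta$ is bounded below as a measure. We may therefore integrate by parts against cutoffs increasing to $1$, which gives

$$\int\langle\nabla V,\nabla\theta\rangle\,d\mu=\int\operatorname{tr}M\,d\mu+\int e^{-V}d(\operatorname{tr}B_{\rm s}).$$

Combining this with (12),

$$\int\big[\operatorname{tr}M-\log\det(I+M)\big]\,d\mu+\int e^{-V}d(\operatorname{tr}B_{\rm s})\le1+L .$$

For $m>-1$ we have $m-\log(1+m)\ge\frac14\big[\min(m,1)^2+(m-1)_+\big]$. Define $A=\min(M,I)$ and $B=(M-I)_+\,dx+B_{\rm s}$ by functional calculus. Then (11) follows. ∎

### 2.4 Log-concave vectors: exponential concentration inequality

**Theorem 2.** *There is an absolute constant $c>0$ such that, for every log-concave $X$, every $f\in\mathcal L(b)$ and every $t>0$,*

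$$\mathbb P\{|f(X)-\mathbb Ef(X)|\ge t\}\le2\exp\Big(-\frac{ct}{\sqrt{\mathcal V}}\Big).$$

*In particular, $\operatorname{Var}f(X)\le C\mathcal V\le C\|\Sigma\|\sum_ib_i^2$.*

*Proof.* Regard $f$ as the bounded function $z\mapsto f(\langle a_1,z\rangle,\dots,\langle a_n,z\rangle)$ on $\mathbb R^d$.

We first reduce to a regular measure. Let $\Xi$ be independent of $Z$, with density proportional to $\exp(-\sqrt{1+\gamma|x|^2})$, where $\gamma$ is chosen to make it isotropic. The law of $\sqrt{1-\epsilon^2}Z+\epsilon\,\Xi$ is isotropic, log-concave and regular. It converges in total variation to the law of $Z$ as $\epsilon\to0$. So we may assume that the law $\mu$ of $Z$ is regular.

Let $m$ be a median of $f$, and let $E=\{f\ge m+t\}$. We may suppose that $\mu(E)=e^{-L}>0$. Take $R,\theta,T,A,B$ from Proposition 2, and put $v=\nabla\theta$. With probability at least $1/4$, both $f(x)\le m$ and $T(x)\in E$. Thus

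$$\frac t4\le\int|f(Tx)-f(x)|\,d\mu(x). \tag{13}$$

Let $\eta_i$ be the Stieltjes measure of $h_i$, whose mass is at most $b_i$. For all real $s$ and $w$,

$$|h_i(s+w)-h_i(s)|\le\eta_i\{s_0:|s-s_0|<2|w|\}.$$

By (1) and (13),

$$\frac t4\le\sum_i\int\mu\big\{|\langle a_i,x\rangle-s_0|<2|\langle a_i,v(x)\rangle|\big\}\,\eta_i(ds_0). \tag{14}$$

Let $\chi_r$ be a smooth even mollifier supported in the ball of radius $r$. Put $v_r=\chi_r*v$, $A_r=\chi_r*A$ and $B_r=\chi_r*B$. Then

$$|v_r|\le R,\qquad Dv_r=A_r+B_r,\qquad\|A_r\|\le1,\qquad B_r\succeq0 .$$

Since $V$ is Lipschitz, $\chi_r*e^{-V}\le2e^{-V}$ for small $r$. By Jensen's inequality and (11), the matrix $S_r$ that Proposition 1 associates with $v_r$ satisfies

$$\operatorname{tr}S_r\le R^2+8R(1+L)\le C(1+L)^2 .$$

As $r\to0$ we have $v_r\to v$ almost everywhere. Apply Fatou's lemma to (14), then Proposition 1, then (2):

$$t\le C\liminf_{r\to0}\sum_ib_i\langle a_i,S_ra_i\rangle^{1/2}\le C\sqrt{\mathcal V}\,(1+L).$$

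Equivalently,

$$\mu\{f\ge m+t\}\le\exp\big(1-ct/\sqrt{\mathcal V}\big).$$

The same argument applies to $-f$. Integrating the two tails gives $|\mathbb Ef-m|\le C\sqrt{\mathcal V}$. The theorem follows after decreasing $c$. ∎

### 2.5 Optimality

The scale $\sqrt{\mathcal V}$ is the right one for each individual vector and each choice of weights.

**Proposition 3.** *For every log-concave $X$ and every $b$,*

$$c\,\mathcal V\le\sup_{f\in\mathcal L(b)}\operatorname{Var}f(X)\le C\,\mathcal V .$$

*Proof.* The upper bound is Theorem 2. For the lower bound, choose signs $\varepsilon_i$ attaining $\mathcal V$. Let $\phi(s)=\max(-\ell,\min(s,\ell))$ for a constant $\ell$ to be fixed, and put

$$g=\sum_i\varepsilon_ib_i\big(X_i-\phi(X_i)\big).$$

As a function of $Z$, it satisfies $|\nabla g|^2\le\sum_i\kappa_ib_i^2\mathbf 1_{|X_i|>\ell}$ almost everywhere, with $\kappa_i$ as in Lemma 1. By (5) and Chebyshev's inequality, $\operatorname{Var}g\le C\mathcal V/\ell^2$. This is at most $\mathcal V/4$ for a large absolute constant $\ell$.

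The function $(2\ell)^{-1}\sum_i\varepsilon_ib_i\phi(x_i)$ belongs to $\mathcal L(b)$. By the triangle inequality in $L^2$, its standard deviation is at least $\sqrt{\mathcal V}/(4\ell)$. ∎

**Remark 2.** The exponential tail in Theorem 2 cannot be improved. Let $X_i=G_i+\zeta/\sqrt n$, where the $G_i$ are standard normal, $\zeta$ has density $\frac12e^{-|z|}$, and all are independent. Let $f$ count the positive coordinates. Then $\mathcal V\le3n$ and $\mathbb Ef=n/2$.

Fix $0\le t\le\sqrt n$. Given any value $\zeta\ge t$, the variable $f$ is binomial, with mean at least $n/2+t\sqrt n/5$ and variance at most $n/4$. By Cantelli's inequality,

$$\mathbb P\Big\{f-\mathbb Ef\ge\Big(\frac t5-\frac12\Big)\sqrt n\Big\}\ge\frac14e^{-t}.$$

**Remark 3.** For strongly log-concave vectors that are not Gaussian, we have proved only exponential tails. We do not know whether sub-Gaussian tails hold for $\mathcal L(b)$ without the smoothness assumption of [16].

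## 3 Examples

### 3.1 Convex bodies and hyperplane arrangements

Let $Z$ be uniform in an isotropic convex body in $\mathbb R^d$. Take any $n$ affine hyperplanes, with unit normals $a_i$. The distance between two chambers of the arrangement is the number of hyperplanes separating them.

**Corollary 1.** *Let $\Lambda=\|\sum_ia_ia_i^{T}\|$, and let $\mathcal A$ be a set of chambers carrying at least half of the volume of the body. The chambers at distance more than $t\sqrt{\Lambda n}$ from $\mathcal A$ carry a fraction at most $Ce^{-ct}$ of the volume.*

*Proof.* Let $f$ be the Hamming distance from a sign pattern to the patterns of $\mathcal A$. Then $f\in\mathcal L(1,\dots,1)$ and $\mathcal V\le\Lambda n$. Since $\mathbb P\{f=0\}\ge1/2$, Theorem 2 gives $\mathbb Ef\le C\sqrt{\Lambda n}$. A second application of Theorem 2 gives the tail bound. ∎

For the coordinate hyperplanes of any orthonormal basis, $\Lambda=1$ and $n=d$. The orthants of an isotropic convex body are thus concentrated at the same scale $\sqrt n$ as the vertices of the discrete cube.

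### 3.2 One-bit measurements

Let $U$ be an $n\times d$ matrix with unit rows, and let $G$ be a standard Gaussian vector in $\mathbb R^d$. Suppose $g:\{\pm1\}^n\to\mathbb R$ has differences $b_i$. Theorem 1 with $\kappa_i=\|U\|^2$ gives

$$\mathbb P\big\{|g(\operatorname{sgn}UG)-\mathbb Eg(\operatorname{sgn}UG)|\ge t\big\}\le2\exp\Big(-\frac{t^2}{32\|U\|^2\sum_ib_i^2}\Big).$$

If $U$ has independent uniformly distributed rows and $n\le Cd$, then $\|U\|=O(1)$ with high probability. On the other hand, $UU^T$ is ill conditioned when $n=d$ and singular when $n>d$.

Zou and Vershynin [19] treated the square case for linear $g$, answering a question of Bombari, by splitting the rows into two well conditioned blocks. The bound above holds for every $g$. By Theorem 2, it also holds, with exponential tails, for any isotropic log-concave input.

### 3.3 Excursion sets of stationary Gaussian fields

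Let $(X_x)_{x\in\mathbb Z^m}$ be a centered stationary Gaussian field with unit variance. Fix a level $s$, and put $\sigma_x=\mathbf 1_{X_x>s}$.

Following [6], the field $\sigma$ satisfies the *Gaussian concentration bound* with constant $D$ if every local function $g$ obeys

$$\mathbb Ee^{g(\sigma)-\mathbb Eg(\sigma)}\le\exp\Big(D\sum_x(\delta_xg)^2\Big),$$

where $\delta_xg$ is the variation of $g$ at $x$.

Let $\Lambda\in[1,\infty]$ be the norm of the covariance operator on $\ell^2(\mathbb Z^m)$. It is finite exactly when the spectral measure has a bounded density. Let $\varphi$ be the standard normal density.

**Theorem 3.** *The field $\sigma$ satisfies the Gaussian concentration bound if and only if $\Lambda<\infty$. The best constant satisfies $\frac12\varphi(s)^2\Lambda\le D\le8\Lambda$.*

*Proof.* The upper bound is (3) with $\kappa_x=\Lambda$.

For the lower bound, apply the concentration bound to $\lambda\sum_x\beta_x\sigma_x$, with $\beta$ finitely supported, and let $\lambda\to0$. This gives

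$$\operatorname{Var}\Big(\sum_x\beta_x\sigma_x\Big)\le2D\sum_x\beta_x^2 .$$

The projection of $\sigma_x$ on the first Wiener chaos is $\varphi(s)X_x$. So the left side is at least $\varphi(s)^2\operatorname{Var}(\sum_x\beta_xX_x)$. Take the supremum over $\beta$. ∎

For instance, the process on $\mathbb Z$ with covariance $\sin(\pi x/2)/(\pi x/2)$ has $\Lambda=2$. Its covariance is not summable, the condition numbers of its finite blocks are unbounded, and its past determines its future. Its excursion sets nevertheless satisfy the Gaussian concentration bound at every level.

## References

[1] R. F. Barber, M. Kolar. ROCKET: robust confidence intervals via Kendall's tau for transelliptical graphical models. *Ann. Statist.* 46 (2018).

[2] P. Bizeul, B. Klartag, J. Lehec. Presenting a proof of the Kannan–Lovász–Simonovits conjecture. arXiv:2610.05474 (2026).

[3] S. G. Bobkov, F. Götze. Concentration of empirical distribution functions with applications to non-i.i.d. models. *Bernoulli* 16 (2010).

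[4] L. A. Caffarelli, R. J. McCann. Free boundaries in optimal transport and Monge–Ampère obstacle problems. *Ann. of Math.* 171 (2010).

[5] J.-R. Chazottes, P. Collet, C. Külske, F. Redig. Concentration inequalities for random fields via coupling. *Probab. Theory Related Fields* 137 (2007).

[6] J.-R. Chazottes, P. Collet, F. Redig. On concentration inequalities and their applications for Gibbs measures in lattice systems. *J. Stat. Phys.* 169 (2017).

[7] W.-K. Chen, N. Dafnis, G. Paouris. Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* 280 (2015).

[8] D. Cordero-Erausquin. Transport inequalities for log-concave measures, quantitative forms, and applications. *Canad. J. Math.* 69 (2017).

[9] M. Gromov, V. D. Milman. A topological application of the isoperimetric inequality. *Amer. J. Math.* 105 (1983).

[10] L. Lovász, S. Vempala. The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* 30 (2007).

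[11] K. Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. *Ann. Probab.* 24 (1996).

[12] R. J. McCann. A convexity principle for interacting gases. *Adv. Math.* 128 (1997).

[13] C. McDiarmid. On the method of bounded differences. In *Surveys in Combinatorics*, Cambridge University Press, 1989.

[14] Yu. Nesterov. Semidefinite relaxation and nonconvex quadratic optimization. *Optim. Methods Softw.* 9 (1998).

[15] R. Pemantle, Y. Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. *Combin. Probab. Comput.* 23 (2014).

[16] V. Roth. Preprint on McDiarmid's inequality under dependence (2026), as described in [19].

[17] C. Villani. *Topics in Optimal Transportation*. American Mathematical Society, 2003.

[18] C. Villani. *Optimal Transport: Old and New*. Springer, 2009.

[19] G. Zou, R. Vershynin. On the subgaussianity of quantized linear maps: an AI-assisted note. arXiv:2605.27563 (2026).
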